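\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathfrak M^4}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\e}{\varepsilon}

\title{Quantum States from Approximate Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brody and Hughston showed that a linear, Poincar\'e invariant, causal map from quantum space-time to Minkowski space is given by a density matrix. It is shown here that \emph{every causal map that fixes the classical events is a quantum expectation}. No linearity, continuity or covariance is assumed. The conclusion is stable: if causality holds only up to a time tolerance $\mu$, and the displacement of classical events is asymptotically at most $\eta$, then the map lies everywhere within $\eta+2\mu$ of the expectation in a unique state. This bound is optimal for every internal dimension $n\geq2$, finite or infinite. The same bound is proved in a nonlinear form of Tomiyama's theorem on conditional expectations, valid precisely for those target algebras that have no nonzero commutative ideal. The causal maps between quantum space-times that fix the classical events are also determined.

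\medskip\noindent
\textbf{Keywords:} quantum space-time, causal order, density matrices, conditional expectations, Hyers--Ulam stability
\end{abstract}

\section{Introduction}

Our aim is to derive the linearity of quantum expectation values from causal order. The setting is the quantum space-time of Brody \& Hughston (2004), which builds on the hyperspinor geometry of Finkelstein (1986). An event of the quantum space-time $\cH^{4n^2}$ is a Hermitian operator on $\mathbb C^2\otimes\mathbb C^n$, and one event precedes another when their difference is positive. Minkowski space $\M$ consists of the \emph{classical} events $x\otimes1$. Brody and Hughston proved that a map $\cH^{4n^2}\to\M$ is the expectation in a density matrix if it is (i) linear, (ii) Poincar\'e invariant, and (iii) causal. The theorem is taken up again in Brody \& Hughston (2005, 2006), still for linear maps.

In their argument, (i) and (ii) already give the map the form of a trace against a matrix, and causality supplies only the positivity of that matrix. We shall find that causality determines the whole structure, once the map is known to act correctly on classical events. Moreover, neither requirement need hold exactly. Let a real number, added to an event, denote a translation in time. Suppose that an arbitrary map $F:\cH^{4n^2}\to\M$ satisfies
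\begin{equation}\label{hyp}
X+\lambda\leq Y\ \Longrightarrow\ F(X)\leq F(Y)+\delta,
\qquad
\eta:=\limsup_{x\in\M,\ \|x\|\to\infty}\|F(x)-x\|<\infty,
\end{equation}
for some $\lambda,\delta\geq0$. Our main result is that there is a unique density matrix $\rho$ such that
\begin{equation}\label{intro}
\big\|F(X)-\mathrm{tr}_{\mathbb C^n}[(1\otimes\rho)X]\big\|
\leq\eta+2(\lambda+\delta)\qquad\text{for all }X.
\end{equation}
The right side depends neither on $n$ nor on how far $X$ is from being classical, and it cannot be reduced. Conditions (i)--(iii) imply \eqref{hyp} with $\lambda=\delta=\eta=0$, so the theorem of Brody and Hughston is a special case.

The principle that causality forces linearity goes back to Alexandrov (1967) and Zeeman (1964), and our use of null lines and null hyperplanes belongs to that tradition. Operator versions have been obtained by Moln\'ar (2001), Lemmens {\it et al}.\ (2019) and Mori \& \v Semrl (2020). These results concern isomorphisms or embeddings, which preserve order in both directions. Mori \& \v Semrl (2024) dispense with injectivity and continuity for self-maps of $\M$, but require null separation to be preserved. An expectation does neither: it collapses dimensions, and can send a null interval to a time-like one. Maps that merely preserve order are abundant (see Nagisa \& Watatani 2020), and the linearity criteria of Dadkhah \& Moslehian (2018) assume positivity of matrix amplifications, which we do not. Our stability statement is modelled on the corresponding one for isometries, where Gruber (1978) and Gevirtz (1983) obtained a uniform bound and Omladi\v c \& \v Semrl (1995) found the best constant. The recovery of a linear map by rescaling is due to Hyers (1941). We know of no published version of the theorems below, even with vanishing tolerances.

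We proceed in stages. In \S2 we introduce operator-valued null coordinates, and in \S3 we settle the exact problem. In \S4 we attach a state to an approximately causal map by viewing it at large scales. In \S5 we show that the map stays a bounded distance from the corresponding expectation, and in \S6 we obtain the optimal bound. In \S7 we replace the inclusion of $\M$ in $\cH^{4n^2}$ by a general inclusion of $C^*$-algebras, which leads to a nonlinear counterpart of the theorem of Tomiyama (1957). Finally, in \S8 we treat maps between quantum space-times.

\section{Null coordinates on quantum space-time}

It costs nothing to let the internal observables form an arbitrary unital $C^*$-algebra $\cA$. We write $M_r$ for the algebra of complex $r$-by-$r$ matrices, and use the subscript `sa' for self-adjoint parts. The quantum space-time over $\cA$ is
\begin{equation}
\cH(\cA)=(M_2\otimes\cA)_\sa ,
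\end{equation}
ordered by $X\leq Y$ when $Y-X$ is positive. Thus $\cH(M_n)=\cH^{4n^2}$. A classical event
\[
x=\begin{pmatrix}x^0+x^3&x^1-\mathrm ix^2\\ x^1+\mathrm ix^2&x^0-x^3\end{pmatrix}\in\M
\]
is identified with $x\otimes1$. Its Minkowskian square is $\det x$, and its operator norm is $\|x\|=|x^0|+|\mathbf x|$. Real numbers are identified with multiples of the identity.

A \emph{state} is a positive linear functional $\omega$ on $\cA$ with $\omega(1)=1$. The associated \emph{expectation} is $\hat\omega=\mathrm{id}\otimes\omega:\cH(\cA)\to\M$. For $\cA=M_n$ the states are the functionals $A\mapsto\mathrm{tr}(\rho A)$, with $\rho$ a density matrix.

For a nonzero spinor $\pi\in\mathbb C^2$ we define the \emph{null coordinate}
\begin{equation}
X[\pi]=\sum_{i,j}\bar\pi_i\pi_jX_{ij}\in\cA_\sa .
\end{equation}
It is linear and order preserving in $X$. On $\M$ its level sets are null hyperplanes, and $\|x\|=\max_{|\pi|=1}|x[\pi]|$. These hyperplanes are generated by the null vector $k_\pi$, the orthogonal projection of $\mathbb C^2$ onto $\pi^\perp$. Since a positive matrix $x$ with $x[\pi]=0$ annihilates $\pi$, we have
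\begin{equation}\label{face}
x\in\M,\quad x\geq0,\quad x[\pi]=0\quad\Longrightarrow\quad x\in\mathbb Rk_\pi .
\end{equation}
We shall also use the Schur complement criterion: for $P$ positive and invertible,
\begin{equation}\label{schur}
\begin{pmatrix}P&Q\\Q^*&S\end{pmatrix}\geq0
\quad\Longleftrightarrow\quad S\geq Q^*P^{-1}Q .
\end{equation}
In an orthonormal basis beginning with $\pi/|\pi|$, the addition of $sk_\pi$ increases the lower right entry by $s$ and leaves the others alone. Applying \eqref{schur} to $Y-X+sk_\pi$ therefore gives the following.

\begin{lemma}\label{dom}
If $X[\pi]+\e\leq Y[\pi]$ for some $\e>0$, then $X\leq Y+sk_\pi$ for all sufficiently large $s$.
\end{lemma}

In particular, if $X[\pi]=Y[\pi]$, then for every $\e>0$ and all large $s$ we have
\begin{equation}\label{squeeze}
Y-\e-sk_\pi\leq X\leq Y+\e+sk_\pi .
\end{equation}

\section{Causality and linearity}

We call $F:\cH(\cA)\to\M$ \emph{causal} if $X\leq Y$ implies $F(X)\leq F(Y)$. Suppose that $F$ is causal, and that $F(x)=x$ for all classical $x$.

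We observe first that a null coordinate with a definite value is preserved:
\begin{equation}\label{sharp}
X[\pi]=c\in\mathbb R\quad\Longrightarrow\quad F(X)[\pi]=c .
\end{equation}
Indeed, take a classical $Y$ with $Y[\pi]=c$ and apply $F$ to \eqref{squeeze}. The outer terms are fixed, so $|F(X)[\pi]-c|\leq\e|\pi|^2$ for every $\e>0$.

Now fix $A\in\cA_\sa$, and consider the events $b+v\otimes A$, where $b,v\in\M$ and $v$ is space-like, that is, $\det v<0$. In a suitable basis, not necessarily orthonormal, we have $v[\pi]=|\pi_1|^2-|\pi_2|^2$. Testing on the spinors $(1,\mathrm e^{\mathrm i\theta})$ shows that a Hermitian form which vanishes wherever $v$ does is a multiple of $v$. By \eqref{sharp}, $F(b+v\otimes A)-b$ is such a form. Hence
\begin{equation}\label{line}
F(b+v\otimes A)=b+t(b,v)\,v
\end{equation}
for a real number $t(b,v)$.

We claim that $t$ does not depend on $b$. For a unit spinor $\pi$ and real $\alpha$ one has
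\begin{equation}\label{det}
\det(v+\alpha k_\pi)=\det v+\alpha\,v[\pi].
\end{equation}
Choose $\pi$ with $v[\pi]=0$ and write $k=k_\pi$, so that $v+\alpha k$ is space-like for all $\alpha$. For real $\alpha,\beta$ put
\[
X=b+v\otimes A,\qquad X'=b+\beta k+(v+\alpha k)\otimes A,\qquad
Z=X+\|\beta+\alpha A\|\,k .
\]
Then $Z\geq X$ and $Z\geq X'$, and all three events have the definite $\pi$-coordinate $b[\pi]$. By \eqref{sharp} and \eqref{face}, both $F(Z)-F(X)$ and $F(Z)-F(X')$ are multiples of $k$. So, therefore, is $F(X')-F(X)$. As $v$ and $k$ are linearly independent, \eqref{line} gives
\begin{equation}\label{inv}
t(b+\beta k,\,v+\alpha k)=t(b,v).
\end{equation}
By \eqref{det}, the admissible vectors $k$ represent all the null directions Minkowski-orthogonal to $v$. These span the time-like hyperplane $v^\perp$. Setting $\alpha=0$ in \eqref{inv}, we see that $t(\,\cdot\,,v)$ is invariant under translations in $v^\perp$. Setting $\beta=0$, we see that it equals $t(\,\cdot\,,v+k)$, and so is also invariant under translations in $(v+k)^\perp$. The two hyperplanes are distinct and hence span $\M$, which proves the claim. Restoring the dependence on $A$, we can write
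\begin{equation}\label{line2}
F(b+v\otimes A)=b+t_v(A)\,v .
\end{equation}

Next let $X$ be any event and $\pi$ any nonzero spinor. Choose a space-like $v$ with $v[\pi]=1$. Then \eqref{squeeze} holds with $Y=v\otimes X[\pi]$, and the images of its outer terms are given by \eqref{line2}. Taking $\pi$-coordinates and letting $\e\to0$, we find that $F(X)[\pi]=t_v(X[\pi])$. Since $X[\pi]$ ranges over all of $\cA_\sa$, the function $t_v$ is the same for all space-like $v$ with $v[\pi]=1$. Call it $f_\pi$.

If $\pi$ and $\pi'$ are linearly independent, the Hermitian form with matrix $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ in the basis $\pi,\pi'$ is space-like and takes the value one on both. Hence $f_\pi=f_{\pi'}$. Proportional spinors can be compared with a third. There is consequently a single function $f:\cA_\sa\to\mathbb R$ such that
\begin{equation}\label{f}
F(X)[\pi]=f(X[\pi])\qquad\text{for all }X\text{ and all }\pi\neq0 .
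\end{equation}

The left side of \eqref{f} is a Hermitian form in $\pi$, and so obeys the parallelogram law. Take $X=\mathrm{diag}(A,B)$. The null coordinates belonging to $(1,0)$, $(0,1)$ and $(1,\pm1)$ are $A$, $B$ and $A+B$, whence
\begin{equation}
2f(A+B)=2f(A)+2f(B).
\end{equation}
Rescaling $\pi$ shows that $f$ is positively homogeneous, so $f$ is real-linear. From $F(1)=1$ we get $f(1)=1$. If $A\geq0$, then $F(1\otimes A)\geq F(0)=0$, so $f(A)\geq0$. Thus $f$ is the restriction of a state $\omega$, and \eqref{f} says that $F=\hat\omega$. The converse is immediate, and we have established:

\begin{theorem}\label{exact}
A map $F:\cH(\cA)\to\M$ is causal and fixes every classical event if and only if $F=\hat\omega$ for a state $\omega$ on $\cA$.
\end{theorem}

It follows that a causal map commuting with the classical translations has the form $F(0)+\hat\omega$. If it also commutes with the Lorentz group, then $F(0)=0$. Condition (i) of Brody and Hughston can therefore simply be deleted.

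Lorentz covariance alone would not suffice: the map equal to $\hat\omega(X)$ for $X\geq0$, and to zero otherwise, is causal and Lorentz covariant. It also matters that $F$ is defined everywhere. On the interior of the future cone, $X\mapsto\hat\omega(X^{-1})^{-1}$ is causal and fixes the classical events, but is in general nonlinear.

\section{Approximate causality and the asymptotic state}

A map with finite resolution, such as an expectation followed by rounding to a lattice, satisfies neither hypothesis of Theorem~\ref{exact}. To accommodate such maps we call $F$ \emph{$(\lambda,\delta)$-causal}, where $\lambda,\delta\geq0$, if
\begin{equation}\label{ac}
X+\lambda\leq Y\quad\Longrightarrow\quad F(X)\leq F(Y)+\delta .
\end{equation}
We write $\mu=\lambda+\delta$, and define the \emph{classical defect} of $F$ by
\begin{equation}\label{defect}
\eta=\limsup_{x\in\M,\ \|x\|\to\infty}\|F(x)-x\| .
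\end{equation}
From here to the end of the proof of Theorem~\ref{main}, $F:\cH(\cA)\to\M$ is $(\lambda,\delta)$-causal and $\eta$ is finite. The reflected map $\check F(X)=-F(-X)$ has the same properties with the same constants, so each upper estimate has a lower counterpart.

Let $\pi$ be a unit spinor, and suppose that $X[\pi]\leq c$ with $c$ real. By Lemma~\ref{dom}, for $\e>0$ and large $s$ the classical event $y_s=c+\lambda+\e+sk_\pi$ satisfies $X+\lambda\leq y_s$. Hence $F(X)[\pi]\leq F(y_s)[\pi]+\delta$. Letting $s\to\infty$ and then $\e\to0$, we obtain
\begin{equation}\label{asharp}
X[\pi]\leq c\quad\Longrightarrow\quad F(X)[\pi]\leq c+\eta+\mu .
\end{equation}
For any classical $x$ we may take $c=x[\pi]+\|X-x\|$. Together with the reflected estimate, this gives
\begin{equation}\label{crude}
\|F(X)-x\|\leq\|X-x\|+\eta+\mu\qquad(X\in\cH(\cA),\ x\in\M).
\end{equation}

Fix a free ultrafilter $\cU$ on the positive integers. By \eqref{crude} the sequence $F(jX)/j$ is bounded in the finite-dimensional space $\M$, so we can define
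\begin{equation}
G(X)=\lim_{j\to\cU}\frac{F(jX)}{j}.
\end{equation}
By \eqref{crude} again, $G$ fixes the classical events. By \eqref{ac}, $G(X)\leq G(Y)$ whenever $X+\e\leq Y$ for some $\e>0$.

In particular, $G(X+\e)$ decreases as $\e\downarrow0$ and is bounded below by $G(X)$. It therefore has a limit $G^+(X)$. The map $G^+$ fixes the classical events, and it is causal because $X\leq Y$ implies $G(X+\e)\leq G(Y+2\e)$. Theorem~\ref{exact} gives $G^+=\hat\omega$ for a state $\omega$. Finally,
\[
\hat\omega(X)-\e=G^+(X-\e)\leq G(X)\leq G^+(X)=\hat\omega(X)
\]
for every $\e>0$, and hence
\begin{equation}\label{blow}
\lim_{j\to\cU}\frac{F(jX)}{j}=\hat\omega(X)\qquad\text{for all }X.
\end{equation}
The same relation holds for $\check F$, with the same state.

\section{A uniform bound}

On its own, \eqref{blow} says nothing about the value of $F$ at a given event $X$. To gain such information we join $X$ by two causal paths to a distant event, at which \eqref{blow} applies. The paths pass through points far apart in a transverse direction. The images of these points are nearly as far apart, and the fact that they have a prescribed common successor will constrain $F(X)$.

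\begin{proposition}\label{bounded}
For every event $X$ we have $\|F(X)-\hat\omega(X)\|\leq\eta+3\mu$.
\end{proposition}

\begin{proof}
Fix a unit spinor $\pi$, and write matrices in an orthonormal basis beginning with $\pi$. Let $\e>0$, and set
\[
A=X_{11}+\lambda+\e,\qquad c=2/\e,\qquad R=(T-A)^{-1},
\]
where $T>\|A\|$ is a real number. For each positive integer $j$ define
\begin{equation}
Y^\pm_j=\begin{pmatrix}A&\pm\sqrt j\\ \pm\sqrt j&cj\end{pmatrix},
\qquad
Z_j=\begin{pmatrix}T&0\\0&j(c+R)\end{pmatrix}+\lambda .
\end{equation}
Until the last step, all quantities other than $j$ are held fixed.

The upper left entry of $Y_j^\pm-X-\lambda$ is $\e$. Its lower right entry is $2j/\e+O(1)$, whereas $\e^{-1}\|\pm\sqrt j-X_{12}\|^2=j/\e+O(\sqrt j)$. Thus \eqref{schur} gives $X+\lambda\leq Y_j^\pm$ for large $j$. By \eqref{schur} we also have
\[
Z_j-Y_j^\pm-\lambda=\begin{pmatrix}R^{-1}&\mp\sqrt j\\ \mp\sqrt j&jR\end{pmatrix}\geq0 .
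\]
Consequently, for large $j$,
\begin{equation}\label{D}
F(X)\leq F(Y_j^\pm)+\delta,
\qquad
D^\pm:=F(Z_j)-F(Y_j^\pm)+\delta\geq0 .
\end{equation}

We estimate the entries of the numerical matrices $D^\pm$. By \eqref{asharp} we have $F(Z_j)_{11}\leq T+\lambda+\eta+\mu$. With \eqref{D}, this gives
\begin{equation}\label{D11}
0\leq D^\pm_{11}\leq K:=T+\lambda+\eta+\mu+2\delta-F(X)_{11}.
\end{equation}
Next, $Y_j^\pm$ lies within $\|A\|$ of a classical event, and \eqref{crude} shows that
\begin{equation}\label{FY}
F(Y_j^\pm)=\begin{pmatrix}0&\pm\sqrt j\\ \pm\sqrt j&cj\end{pmatrix}+O(1).
\end{equation}
Put $W=\mathrm{diag}(0,c+R)$. For every $\e'>0$ we have $Z_j+\lambda\leq j(W+\e')$ when $j$ is large. Hence \eqref{ac} and \eqref{blow} give $\lim_{\cU}F(Z_j)_{22}/j\leq c+\omega(R)$, and so by \eqref{FY}
\begin{equation}\label{D22}
\lim_{j\to\cU}D^\pm_{22}/j\leq\omega(R).
\end{equation}
The off-diagonal entry of $F(Z_j)$ cancels from the difference of $D^-$ and $D^+$, which leaves
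\begin{equation}\label{D12}
D^-_{12}-D^+_{12}=2\sqrt j+O(1).
\end{equation}

Positivity of $D^\pm$ and \eqref{D11} imply $|D^\pm_{12}|\leq(KD^\pm_{22})^{1/2}$. We insert this in \eqref{D12}, divide by $\sqrt j$, and pass to the limit along $\cU$ using \eqref{D22}. The result is $1\leq K\omega(R)$, that is,
\begin{equation}
F(X)_{11}\leq T-\frac1{\omega\big((T-A)^{-1}\big)}+\lambda+\eta+\mu+2\delta .
\end{equation}
Now let $T\to\infty$. Since $\omega((T-A)^{-1})=T^{-1}+\omega(A)T^{-2}+O(T^{-3})$, the first two terms on the right together tend to $\omega(A)=\omega(X_{11})+\lambda+\e$. Letting $\e\to0$, we obtain
\[
F(X)[\pi]\leq\omega(X[\pi])+\eta+3\mu .
\]
The same inequality for $\check F$ at $-X$ gives the lower bound, and $\pi$ was arbitrary.
\end{proof}

\section{Optimal stability of quantum expectations}

Once the error $F-\hat\omega$ is known to be bounded, its null coordinates are Lipschitz in the unit spinor $\pi$, uniformly over all events. This allows us to transfer \eqref{asharp} from one null direction to a neighbouring one.

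Fix an event $X$, a unit spinor $\pi$, and $\e>0$. Choose a unit spinor $\pi'$, linearly independent of $\pi$, with $|\pi-\pi'|\leq\e$. Let $k'=k_{\pi'}/k_{\pi'}[\pi]$, so that $k'[\pi]=1$ and $k'[\pi']=0$. By Lemma~\ref{dom}, the event
\begin{equation}
Y=k'\otimes(X[\pi]+\e)+sk_\pi
\end{equation}
satisfies $Y\geq X$ for large $s$. Its $\pi'$-coordinate is the real number $sk_\pi[\pi']$. Hence, by \eqref{asharp}, the matrix $\Gamma=F(Y)-\hat\omega(Y)$ satisfies $\Gamma[\pi']\leq\eta+\mu$. Proposition~\ref{bounded} then gives
\[
\Gamma[\pi]\leq\Gamma[\pi']+2\e\|\Gamma\|\leq\eta+\mu+2\e(\eta+3\mu).
\]
On the other hand $\hat\omega(Y)[\pi]=\omega(X[\pi])+\e$. As $\e$ is arbitrary, we conclude that
\begin{equation}\label{inf}
\inf_{Y\geq X}F(Y)[\pi]\leq\omega(X[\pi])+\eta+\mu .
\end{equation}
We can now prove the main result.

\begin{theorem}\label{main}
Let $\cA$ be a unital $C^*$-algebra, and let $F:\cH(\cA)\to\M$ be a $(\lambda,\delta)$-causal map with finite classical defect $\eta$. Then there is a unique state $\omega$ on $\cA$ such that
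\begin{equation}\label{best}
\|F(X)-\hat\omega(X)\|\leq\eta+2(\lambda+\delta)\qquad\text{for all }X\in\cH(\cA).
\end{equation}
It is given by $\hat\omega(X)=\lim_{t\to\infty}F(tX)/t$. If $\cA\neq\mathbb C$, then for every state $\omega$ and all $\lambda,\delta,\eta\geq0$ there is such a map for which equality holds at some event.
\end{theorem}

\begin{proof}
For every $Y\geq X+\lambda$ we have $F(X)[\pi]\leq F(Y)[\pi]+\delta$. Applying \eqref{inf} at $X+\lambda$ gives
\[
F(X)[\pi]\leq\omega(X[\pi])+\lambda+\eta+\mu+\delta=\omega(X[\pi])+\eta+2\mu .
\]
Reflection gives the lower bound, and \eqref{best} follows. Replacing $X$ by $tX$ and dividing by $t$, we obtain the limit formula, and with it uniqueness.

To prove optimality, take a non-scalar $A\in\cA_\sa$. Its spectrum has at least two points. After changing its sign if necessary and rescaling, we may thus assume that the top of its spectrum is at least $\omega(A)+\mu$. Put $X_0=1\otimes A$, and define $F(X)=\hat\omega(X)+g(X)$, where
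\[
g(X)=\begin{cases}
\eta&\text{if $X$ is classical},\\
\eta+2\mu&\text{if }X=X_0,\\
\eta+\mu&\text{otherwise}.
\end{cases}
\]
The classical defect is $\eta$, and equality holds in \eqref{best} at $X_0$.

Suppose that $X+\lambda\leq Y$, so that $\hat\omega(Y-X)\geq\lambda$. We have $g(Y)-g(X)\geq-\mu$ unless $X=X_0$ and $Y$ is classical. In that exceptional case $g(Y)-g(X)=-2\mu$. But then the number $Y[\pi]$ dominates $A+\lambda$ for every unit $\pi$, so that $\hat\omega(Y-X)\geq\lambda+\mu$. In all cases $F(Y)-F(X)\geq\lambda-\mu=-\delta$, and $F$ is $(\lambda,\delta)$-causal.
\end{proof}

For $\cA=M_n$ this is the statement \eqref{intro}. Conversely, a map within a distance $d$ of an expectation is $(0,2d)$-causal and has defect at most $d$. The hypotheses thus characterise the bounded perturbations of expectations. The case of vanishing tolerances also strengthens Theorem~\ref{exact}: a causal map is an expectation as soon as $F(x)-x\to0$ at classical infinity.

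Suppose now that $\cA$ consists of all bounded operators on a separable infinite-dimensional Hilbert space. Let $P_j$ project onto the orthogonal complement of the first $j$ vectors of an orthonormal basis. As is well known, a state is given by a density operator exactly when $\omega(P_j)\to0$. By \eqref{best}, this happens exactly when $\limsup_j\|F(1\otimes tP_j)\|$ is a bounded function of $t>0$. Some condition of this kind is unavoidable, since singular states also give causal maps that fix the classical events.

\section{General patterns of symmetry breaking}

So far the classical events have been singled out by the inclusion of $M_2$ in $M_2\otimes\cA$. One may ask whether another factorisation of the hyperspin space would serve equally well, or indeed whether a factorisation is needed. Let $\cB\subset\cC$ be any $C^*$-algebras with a common unit. For a map $F:\cC_\sa\to\cB_\sa$ we define $(\lambda,\delta)$-causality by \eqref{ac}, and the classical defect by \eqref{defect} with $\cB_\sa$ in place of $\M$. The role of $\hat\omega$ is now played by a \emph{conditional expectation}, that is, a completely positive $\cB$-bimodule projection of $\cC$ onto $\cB$.

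We need three classical results. A unital positive linear map between $C^*$-algebras has norm one (Russo \& Dye 1966). A linear projection of norm one onto a $C^*$-subalgebra is a conditional expectation (Tomiyama 1957). Finally, if $\sigma$ is an irreducible representation of $\cB$, then any bounded self-adjoint operator agrees, on any given finite-dimensional subspace, with $\sigma(b)$ for some $b\in\cB_\sa$ (the transitivity theorem of Kadison 1957). Ideals below are closed and two-sided.

\begin{theorem}\label{tom}
Let $\cB\subset\cC$ be $C^*$-algebras with a common unit, and suppose that $\cB$ has no nonzero commutative ideal. If $F:\cC_\sa\to\cB_\sa$ is $(\lambda,\delta)$-causal with finite classical defect $\eta$, then there is a unique conditional expectation $E:\cC\to\cB$ such that
\begin{equation}\label{tombound}
\|F(a)-E(a)\|\leq\eta+2(\lambda+\delta)\qquad\text{for all }a\in\cC_\sa .
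\end{equation}
In particular, every order-preserving retraction of $\cC_\sa$ onto $\cB_\sa$ is the restriction of a conditional expectation.

If instead $\cB$ has a nonzero commutative ideal, then the diagonal inclusion $\cB\subset\cB\oplus\cB$ admits an order-preserving retraction that is not at bounded distance from any linear map.
\end{theorem}

\begin{proof}
Write $\kappa=\eta+2\mu$. Let $\sigma$ be an irreducible representation of $\cB$ of dimension at least two, let $e_1$ be a unit vector, and put $\phi(b)=\langle e_1,\sigma(b)e_1\rangle$. We first show that $\phi\circ F$ is within $\kappa$ of a positive linear functional, by constructing maps from $\cH(\cC)$ to $\M$.

Choose a unit vector $e_2$ orthogonal to $e_1$. Define a unital positive map $\Psi:\cB\to M_2$ by $\Psi(b)_{ij}=\langle e_i,\sigma(b)e_j\rangle$. Transitivity, applied to the real and imaginary parts of $|e_i\rangle\langle e_1|$, provides $u_1,u_2\in\cB$ with
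\[
\sigma(u_i)e_1=e_i,\qquad \sigma(u_i^*)e_j=\langle e_i,e_j\rangle e_1\qquad(i,j=1,2).
\]
Set $q=u_1u_1^*+u_2u_2^*$ and $h=|1-q|$. Then $\sigma(q)e_j=e_j$, so that $\Psi(h)=0$. Choose any state $\tau$ on $M_2\otimes\cC$, and define
\begin{equation}
\Theta(X)=\sum_{i,j}u_iX_{ij}u_j^*+\tau(X)\,h\qquad(X\in\cH(\cC)).
\end{equation}
This is a positive linear map into $\cC_\sa$, and $\Theta(1)=q+h\geq1$. It follows that for each real $c$ the map
\begin{equation}
F_c(X)=\Psi\big(F(\Theta(X)+ch)\big)
\end{equation}
from $\cH(\cC)$ to $\M$ is $(\lambda,\delta)$-causal. If $x\in\M$, then $b=\Theta(x)+ch$ belongs to $\cB_\sa$ and satisfies $\Psi(b)=x$. Hence $\|b\|\geq\|x\|$ and $\|F_c(x)-x\|\leq\|F(b)-b\|$, so the defect of $F_c$ is at most $\eta$.

Let $\omega_c$ be the state on $\cC$ that Theorem~\ref{main} assigns to $F_c$. For $t=\lambda+|c-c'|\,\|h\|$ we have
\[
\Theta(X)+ch+\lambda\leq\Theta(X+t)+c'h,
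\]
and therefore $F_c(X)\leq F_{c'}(X+t)+\delta$ for all $X$. The linear functional $\omega_c-\omega_{c'}$ is thus bounded above on all of $\cC_\sa$, and must vanish. We write $\omega$ for the common state.

Now let $a\in\cC_\sa$, and define $X\in\cH(\cC)$ by $X_{ij}=u_i^*au_j$. Then $\Theta(X)=qaq+\tau(X)h$. Put $d=1-q$. For $\e>0$, the inequality $(\e-ad)^*(\e-ad)\geq0$ yields
\[
a-qaq=da+ad-dad\leq\e+\big(\e^{-1}\|a\|^2+\|a\|\big)d^2 .
\]
Since $d^2=h^2\leq\|h\|h$, there is a real $c$ with $a\leq\Theta(X)+\e+ch$. For every $Y\geq X+\lambda+\e$ we then have $a+\lambda\leq\Theta(Y)+ch$, and so $\phi(F(a))\leq F_c(Y)_{11}+\delta$. We take the infimum over $Y$, apply \eqref{inf} to $F_c$, and let $\e\to0$. Because $\omega$ does not depend on $c$, this gives
\[
\phi(F(a))\leq\ell_\phi(a)+\kappa,\qquad \ell_\phi(a):=\omega(u_1^*au_1).
\]
The functional $\ell_\phi$ is linear and positive. The same argument for $\check F$ gives a linear functional $\ell'$ with $\phi(F(a))\geq\ell'(a)-\kappa$. The difference $\ell'-\ell_\phi$ is bounded above on $\cC_\sa$, and hence is zero. Therefore
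\begin{equation}\label{phi}
|\phi(F(a))-\ell_\phi(a)|\leq\kappa\qquad\text{for all }a\in\cC_\sa .
\end{equation}

We next assemble these functionals. Let $J$ be the intersection of the kernels of the irreducible representations of $\cB$ of dimension at least two. A commutator of elements of $J$ is annihilated by these representations and by the one-dimensional ones, so it is zero. Thus $J$ is a commutative ideal, and by hypothesis $J=0$. The direct sum of the representations in question is therefore faithful. It follows that the states $\phi$ considered above determine both the norm and the order of $\cB_\sa$.

By \eqref{phi} we now have
\[
\big\|F(ta)/t-F(t'a)/t'\big\|\leq\kappa/t+\kappa/t'\qquad(t,t'>0).
\]
Hence $E(a)=\lim_{t\to\infty}F(ta)/t$ exists in $\cB_\sa$, and $\phi\circ E=\ell_\phi$ for every $\phi$. This shows that $E$ is linear and positive, and \eqref{phi} becomes \eqref{tombound}. Since $\eta$ is finite, $E$ fixes $\cB_\sa$. Its complexification is a unital positive projection onto $\cB$, and so is a conditional expectation. Any linear map satisfying \eqref{tombound} is given by the same limit, which proves uniqueness.

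For the last assertion, let $I$ be a nonzero commutative ideal of $\cB$, and choose a nonzero $z\in I$ with $0\leq z\leq1$. With $w=z^{1/2}\in I$ we have, for every $b\in\cB$,
\[
bz=(bw)w=w(bw)=(wb)w=w(wb)=zb,
\]
so $z$ is central. Define
\[
F(x\oplus y)=(1-z)x+\max(zx,zy)\qquad(x,y\in\cB_\sa),
\]
the maximum being taken pointwise in the commutative algebra $I$. This map preserves order, is positively homogeneous, and satisfies $F(x\oplus x)=x$. If it were at bounded distance from a linear map, homogeneity would make it equal to that map. But $F(0\oplus1)=z$, whereas $F(0\oplus(-1))=0$.
\end{proof}

The theorem applies to $\cB=M_r$ for every $r\geq2$, and more generally to every simple unital algebra other than $\mathbb C$. The excluded algebra $\mathbb C\oplus\mathbb C$ describes two-dimensional Minkowski space in null coordinates, where Zeeman's theorem also fails.

\section{Causality and quantum operations}

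It remains to consider a partial reduction, in which the target space-time retains internal degrees of freedom. Let $\cA$ and $\cD$ be unital $C^*$-algebras and let $r\geq2$. The classical events are now the elements of $(M_r)_\sa$, and the notations $X[\pi]$ and $\hat\omega$ extend in the obvious way, with $\pi\in\mathbb C^r$. A linear map $\Lambda:\cA\to\cD$ is \emph{$r$-positive} if $\mathrm{id}\otimes\Lambda$ is positive on $M_r\otimes\cA$.

\begin{theorem}\label{channel}
Let $F:(M_r\otimes\cA)_\sa\to(M_r\otimes\cD)_\sa$ be $(\lambda,\delta)$-causal with finite classical defect $\eta$. Then there is a unique unital $r$-positive map $\Lambda:\cA\to\cD$ such that
\begin{equation}\label{ch}
\big\|F(X)[\pi]-\Lambda(X[\pi])\big\|\leq\eta+2(\lambda+\delta)
\end{equation}
for all $X$ and all unit $\pi\in\mathbb C^r$. In particular, the causal maps that fix the classical events are exactly the maps $\mathrm{id}\otimes\Lambda$ with $\Lambda$ unital and $r$-positive.
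\end{theorem}

\begin{proof}
For each state $\psi$ on $\cD$, Theorem~\ref{tom} applies to $\hat\psi\circ F$ with $\cB=M_r$. By the bimodule property, a conditional expectation onto $M_r$ sends $1\otimes\cA$ into the centre of $M_r$, and hence is the expectation in a state. There is therefore a state $\omega_\psi$ on $\cA$ with
\[
\big|\psi(F(X)[\pi])-\omega_\psi(X[\pi])\big|\leq\eta+2\mu
\]
for all $X$ and all unit $\pi$. The bound is uniform in $\psi$. As in the preceding proof, it follows that $\Lambda(A)=\lim_{t\to\infty}F(1\otimes tA)[\pi]/t$ exists in norm for $A\in\cA_\sa$, and that $\psi\circ\Lambda=\omega_\psi$. Thus $\Lambda$ is independent of $\pi$, linear and unital, and satisfies \eqref{ch}, which determines it uniquely.

We extend $\Lambda$ complex-linearly. By \eqref{ch} and polarisation in $\pi$, we have $F(tX)/t\to(\mathrm{id}\otimes\Lambda)(X)$. If $X\geq0$, then $F(tX)\geq F(-\lambda)-\delta$ for all $t>0$, so this limit is positive. Hence $\Lambda$ is $r$-positive. When the tolerances vanish, \eqref{ch} and polarisation give $F=\mathrm{id}\otimes\Lambda$. Conversely, every such map is causal and fixes the classical events.
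\end{proof}

If $\cA$ or $\cD$ is a matrix algebra of size at most $r$, then $r$-positivity implies complete positivity (Choi 1972). The maps $\Lambda$ are then the unital completely positive maps, which describe quantum channels in the Heisenberg picture.

Brody and Hughston remarked on a resemblance between their theorem and that of Gleason (1957). The substance of Gleason's theorem is that linearity is a conclusion, and the results above show that the same is true in quantum space-time. There are two differences. Gleason assumes additivity on orthogonal projections and needs dimension at least three, whereas here no additivity is assumed and a two-level internal system is allowed. The additivity of expectation values, for commuting and non-commuting observables alike, is inherited through \eqref{f} from the parallelogram law for the null coordinates of Minkowski space.

\end{document}
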